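\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}

\title[Maximum overlap of two convex polyhedra]{Maximum overlap volume of two convex polyhedra under translation in $O(n\log n)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given convex polyhedra $P,Q\subset\R^3$ with $n$ vertices altogether, we compute a translation of $Q$ whose intersection with $P$ has the largest volume, exactly and in $O(n\log n)$ expected time. The best earlier bounds were $O(n\operatorname{polylog} n)$ for an exact answer and $O(n\log^{3.5}n)$ with an additive error. The same method minimizes the volume of the convex hull of two convex polyhedra under translation in $O(n\log n)$ expected time. Both results rest on a new search technique in three dimensions that needs only $O(\log n)$ linear-time steps, like a binary search on a line.
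\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

A natural way to compare two shapes is to slide one over the other until their common part is as large as possible. For convex shapes, the Brunn--Minkowski inequality makes a power of the overlap a concave function of the translation, so one can hope for very fast exact algorithms.

In the plane the problem is settled. De Berg et al.\ \cite{deberg} solve it in $O(n\log n)$ time for two convex polygons with $n$ vertices, and Chan and Hair \cite{chanhair} reduce this to $O(n)$ expected time.

Three dimensions have proved harder. For two convex polyhedra, Ahn, Brass and Shin \cite{abs} obtain $O(n^3\log^4n)$ expected time, and Jung, Kang and Ahn \cite{jka} obtain $O(n^2)$ time. Ahn, Cheng and Reinbacher \cite{acr} reach $O(n\log^{3.5}n)$ time with high probability, at the price of an additive error. Kweon and Zhu \cite{kz} treat the intermediate case of a polyhedron and a polygon in $O(n\log^2n)$ time. Finally, Chan and Hair \cite{chanhair} point out that multidimensional parametric search \cite{toledo} solves the problem for two polyhedra exactly in $O(n\operatorname{polylog}n)$ time, with an unspecified exponent.

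The logarithms come from a recursion on the dimension that goes back to Megiddo \cite{megiddo}. One optimizes over space by optimizing over several planes, over a plane by optimizing over several lines, and over a line by evaluating at several points. Each level costs at least a logarithmic factor, unless the input can be pruned along the way. For polygons it helps that only $O(n)$ combinatorial changes occur along a line of translations. For polyhedra there can be $\Theta(n^2)$.

\subsection*{Our results}
We show that the three levels together need only one logarithmic factor.

\begin{theorem}\label{thm_overlap}
Given convex polyhedra $P,Q\subset\R^3$ with $n$ vertices altogether, a vector $v\in\R^3$ maximizing the volume $|P\cap(Q+v)|$, and the maximum itself, can be computed in $O(n\log n)$ expected time.
\end{theorem}

The answer is always exact, and no general position is assumed. Up to a constant factor, the cost is that of computing $\log n$ intersections of polyhedra. If the input consists of unordered vertex sets, the bound is optimal (Remark~\ref{rem_lower}). If the boundaries are given, we do not know whether linear time is possible. The hidden constant is very large.

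The method also applies to the problem of packing two polyhedra, which may overlap, into a convex set of least volume. This was studied in \cite{abs}, and the best published bound that we know is $O(n^2)$ \cite{jka}.

\begin{theorem}\label{thm_hull}
Given convex polyhedra $P,Q\subset\R^3$ with $n$ vertices altogether, a vector $v\in\R^3$ minimizing $|\conv(P\cup(Q+v))|$ can be computed in $O(n\log n)$ expected time.
\end{theorem}

Megiddo's search, like its generalization in \cite{kz}, locates the optimum in an arrangement by asking on which side of a hyperplane it lies. Our search uses a much cheaper oracle, which only has to handle sets inside a single cell. To state it, we call a convex polytope of any dimension \emph{small} if it has $O(1)$ vertices. A plane \emph{crosses} a set if the set has points strictly on both sides of it. An \emph{open halfspace} is a set $\{\psi>0\}$ with $\psi$ affine, and may be empty.

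\begin{theorem}\label{thm_search}
Fix $\delta>0$. Let $\HH$ be a multiset of at most $n^2$ planes in $\R^3$, and let $\Delta$ be a small polytope. Suppose that two subroutines are available for small polytopes $B\subset\Delta$.
\begin{itemize}
\item The \emph{sampler} returns a uniformly random member of $\HH$ that crosses $B$, or reports that there is none.
\item The \emph{oracle} returns an arbitrary open halfspace disjoint from $B$. It may be called only if no member of $\HH$ crosses $B$ and $B$ meets $\relint\Delta$.
\end{itemize}
Then, with $O(\log n)$ oracle calls, $O(n^\delta)$ sampler calls and $O(n^\delta)$ further time, we can make the oracle return halfspaces whose intersection is disjoint from $\Delta$. With probability at most $1/n$, the algorithm reports failure instead.
\end{theorem}

In particular, if the oracle keeps a hidden point $p^*\in\Delta$ in its halfspace whenever $p^*\notin B$, then one of the $O(\log n)$ queries contains $p^*$.

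The closest earlier results of this kind concern undecided linear programming. There, Maass and Tur\'an \cite{mt} need only $O(\log n)$ queries, placed at centerpoints of the vertices of the arrangement, and Ashur and Har-Peled \cite{ashur} give fast versions in dimensions two and three. In that problem some vertex is a solution. Our optimum need not be a vertex, and a convex region without vertices can still meet many lines of the arrangement. The main difficulty is to discard these lines, for which there is no weak $\varepsilon$-net theorem \cite{cgh}. We overcome it in Proposition~\ref{prop_segments}.

\subsection*{Organization of the Paper}
Section~\ref{sec_prelim} collects the standard tools. Section~\ref{sec_search} proves Theorem~\ref{thm_search}. Sections~\ref{sec_overlap} and~\ref{sec_hull} deduce Theorems~\ref{thm_overlap} and~\ref{thm_hull}, respectively.

\section{Preliminaries}\label{sec_prelim}

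The polyhedra $P$ and $Q$ are bounded, have nonempty interior, and are given with the incidences among their vertices, edges and facets. We assume that $n$ is large. We use a real RAM that can draw random numbers and solve polynomial systems of constant size in constant time. Some such operation is needed, since the answer maximizes a cubic polynomial.

We write $f(v)=|P\cap(Q+v)|$ and call $v$ a \emph{placement}. For sets $A$ and $B$, let $A\pm B=\{a\pm b: a\in A,\ b\in B\}$.

\begin{proposition}[see \cite{abs,kz}]\label{prop_concave}
The function $f$ is continuous, it is positive exactly on the interior of $P-Q$, and $f^{1/3}$ is concave on $P-Q$.
\end{proposition}

\begin{lemma}[\cite{matbook,matapprox}]\label{lem_center}
Fix $d$ and $\varepsilon>0$, and let $X$ be a nonempty finite multiset in $\R^d$. The following can be computed in $|X|^{O(1)}$ time.
\begin{enumerate}
\item A \emph{centerpoint}: a point $c\in\conv X$ such that every closed halfspace containing $c$ contains at least $|X|/(d+1)$ points of $X$.
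\item An \emph{$\varepsilon$-approximation} of size $O(1)$: a nonempty $A\subset X$ such that the fractions of $A$ and of $X$ in any range differ by at most $\varepsilon$. Here the ranges are the Boolean combinations of a fixed number of halfspaces.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{chazcut}]\label{lem_cutting}
A tetrahedron crossed by $r$ given planes can be divided, in $O(r)$ time, into $O(1)$ tetrahedra each crossed by at most $r/2$ of them.
\end{lemma}

\begin{lemma}[\cite{chazint,dk}]\label{lem_polyhedra}
The intersection of two convex polyhedra of size $O(n)$, and the convex hull of their union, can be computed in $O(n)$ time. After $O(n)$ preprocessing of one such polyhedron, $O(\log^2n)$ time suffices to intersect it with a line, to find its tangent planes through a line, or to decide whether it meets a small polytope.
\end{lemma}

\begin{lemma}[\cite{matpart}]\label{lem_range}
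A set of $O(n)$ points in $\R^d$, $d\le6$, can be preprocessed in $O(n\log n)$ time for the following queries. Given an intersection of $O(1)$ open or closed halfspaces, we obtain the points in it, in $O(n^{0.9})$ time, as a disjoint union of stored subsets. In particular, we can count these points or draw one uniformly at random in that time.
\end{lemma}

\begin{lemma}\label{lem_random}
Consider a finite multiset $X$ and a family of $n^{O(1)}$ subsets of $X$. Draw $r\ge n^{\Omega(1)}$ elements of $X$ independently and uniformly. With probability $1-n^{-\omega(1)}$, every subset in the family that contains no drawn element has size at most $|X|/\sqrt r$.
\end{lemma}
\begin{proof}
A larger subset is missed with probability at most $(1-1/\sqrt r)^r\le e^{-\sqrt r}$. Take a union bound.
\end{proof}

We will apply this together with the following observation. Given $O(n^2)$ planes, the subset that crosses a small polytope $B$ is determined by the faces of the arrangement that contain the vertices of $B$. Hence only $n^{O(1)}$ such subsets occur.

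\section{Three-dimensional prune-and-search with a cell oracle}\label{sec_search}

This section proves Theorem~\ref{thm_search}. All points, segments and polytopes that we query lie in $\Delta$. A set is \emph{uncrossed} if no member of $\HH$ crosses it.

Let $R$ be the set of points of $\relint\Delta$ that lie in all halfspaces returned so far. It is convex, it is open in the affine hull of $\Delta$, and it only shrinks. It suffices to make $R$ empty, because an open set that meets $\Delta$ also meets $\relint\Delta$.

A set is \emph{cleared} if it is disjoint from $R$. An uncrossed small polytope $B$ can be cleared with at most one oracle call: if $B$ is not yet cleared, then it meets $\relint\Delta$ and the call is allowed. Before every call, we let the sampler confirm that $B$ is uncrossed, and report failure if it is not. The separation theorem gives:
\begin{equation}\label{eq_sep}
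\text{if a polytope $B$ is cleared, then some affine $\psi$ has $\psi>0$ on $R$ and $\psi\le0$ on $B$.}
\end{equation}

Put $r=\lceil n^\gamma\rceil$, where the constant $\gamma>0$ is chosen at the end. A list is \emph{short} if it has $r^{O(1)}$ members. A task is \emph{easy} if it takes $O(\log n)$ oracle calls and $O(r^{O(1)})$ sampler calls and time, and fails with probability $O(n^{-2})$. Constant factors may depend on $\gamma$, but the exponents of $r$ never do.

The plan is to prepare, all at once, every query that a search might make. We do this first for points, then for segments, and then for triangles.

\subsection{Clearing points and trapping simplices}

The first lemma is the centerpoint argument of \cite{mt,ashur}.

\begin{lemma}\label{lem_points}
Clearing a short list of points is easy.
\end{lemma}
\begin{proof}
Clear a centerpoint of the points that are still in $R$. By \eqref{eq_sep}, this clears at least a quarter of them. Repeat $O(\log r)$ times.
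\end{proof}

A simplex $\sigma$ is \emph{trapped} if it is cleared, or if we know an uncrossed simplex $\sigma'\subset\sigma$ with $R\cap\sigma\subset\relint\sigma'$. A trapped simplex stays trapped, and it can be cleared at any later time with one oracle call.

\begin{lemma}\label{lem_trap}
Let $j\in\{1,2\}$. If clearing a short list of $(j-1)$-simplices is easy, then trapping a short list of $j$-simplices is easy.
\end{lemma}
\begin{proof}
For each $\sigma$ in the list we maintain a $j$-simplex $\sigma'$ containing $R\cap\sigma$, starting with $\sigma'=\sigma$. In one round, we draw $r$ planes crossing each $\sigma'$, if there are any, and triangulate their arrangement within $\sigma'$. The $(j-1)$-faces of all these triangulations form one short list, which we clear. Now each $R\cap\sigma$, being convex, is empty or lies in the relative interior of one simplex of its triangulation. That simplex is the new $\sigma'$.

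By Lemma~\ref{lem_random}, with probability $1-n^{-\omega(1)}$ a round divides the number of planes crossing each $\sigma'$ by at least $\sqrt r$. So $\lfloor4/\gamma\rfloor+1$ rounds suffice.
\end{proof}

In particular, trapping a short list of segments is easy. Clearing them one by one would take too many oracle calls, so we need the following.

\begin{proposition}\label{prop_segments}
Clearing a short list of segments is easy.
\end{proposition}

The proof occupies the next two subsections. We use homogeneous coordinates. A vector $x\in\R^4$ with $x_4>0$ stands for the point $(x_1,x_2,x_3)/x_4$, and affine functions become linear forms.

We first trap the segments, discard the cleared ones, and replace each remaining $\sigma$ by its $\sigma'$. Let $g_i,g_i'\in\R^4$ be the endpoints of the $i$-th segment, $1\le i\le m$. These vectors stay fixed from now on. Since the segments are uncrossed,
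\begin{equation}\label{eq_sign}
h(g_i)\,h(g_i')\ge0\quad\text{for every $i$ and every plane $\{h=0\}$ of $\HH$.}
\end{equation}
The part of the $i$-th segment in $R$ is described by the open interval
\[
I_i=\{t>0: g_i+tg_i'\in R\},
\]
which shrinks with $R$. We must make every $I_i$ empty. Call $i$ \emph{wide} if $I_i\neq\varnothing$ and $\sup I_i>16\inf I_i$. The ratio of the two ends can be arbitrarily large or infinite, so repeated subdivision alone does not get rid of wide indices.

\subsection{Clearing segments: wide intervals}

We will move points along all segments simultaneously, at suitable relative speeds. Let $G$ consist of the vectors $g_i,g_i'$ and the standard basis of $\R^4$. Take a basis $b_1,\dots,b_4$ from $G$, with dual basis $b_1^*,\dots,b_4^*$, and take $k,k'\in\{1,2,3,4\}$. These data define the \emph{scaling} $s=(s_1,\dots,s_m)$ with
\[
s_i=\left|\frac{b_k^*(g_i)}{b_{k'}^*(g_i')}\right|,
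\]
where we put $s_i=1$ if the numerator or denominator vanishes. There are $O(m^4)$ scalings.

The next lemma says that a few scalings predict where any plane meets the segments. Its proof uses the classical choice of a basis of maximum volume, as for barycentric spanners \cite{ak}.

\begin{lemma}\label{lem_scalings}
For any nonempty $W\subset\{1,\dots,m\}$, we can find a set $\Sigma$ of $O(1)$ scalings in $m^{O(1)}$ time with the following property. For every linear form $\psi$ that vanishes at no vector of $G$, there are $16$ pairs $(s,\tau)\in\Sigma\times(0,\infty)$ such that all but $|W|/32$ indices $i\in W$ satisfy
\[
\tau s_i/4\le|\psi(g_i)/\psi(g_i')|\le4\tau s_i
\]
for at least one of these pairs.
\end{lemma}
\begin{proof}
Let $A$ be a $(1/64)$-approximation of the $2|W|$ vectors $g_i,g_i'$ with $i\in W$. Let $A^+$ be $A$ together with the standard basis, and let $\Sigma$ consist of the scalings defined by bases from $A^+$.

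Given $\psi$, choose the basis from $A^+$ that maximizes $|\det(b_1,\dots,b_4)|/\prod_k|\psi(b_k)|$. Put $\mu(g)=\max_k|b_k^*(g)\psi(b_k)|$. Expanding $g$ in the basis shows that $|\psi(g)|\le4\mu(g)$ for every $g$. Replacing $b_k$ by $g$ multiplies the determinant by $b_k^*(g)$, so maximality gives $\mu(g)\le|\psi(g)|$ for $g\in A$.

The set $\{g:\mu(g)>|\psi(g)|\}$ is thus a range that misses $A$, and it contains at most $|W|/32$ of the $2|W|$ vectors. So, for all but $|W|/32$ indices $i$, we have $\mu\le|\psi|\le4\mu$ at both $g_i$ and $g_i'$. For such an $i$, let $k$ and $k'$ attain the maxima in $\mu(g_i)$ and $\mu(g_i')$. The claimed inequality holds for the scaling defined by $k,k'$ and for $\tau=|\psi(b_k)/\psi(b_{k'})|$. There are $16$ choices of $(k,k')$.
\end{proof}

Let $a_0$ bound the size of a $(1/90)$-approximation for halfspaces in $\R^8$. For every scaling $s$ and every nonempty set $A$ of at most $a_0$ indices, fix a centerpoint $(c,c')$ of the points
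\[
(g_i,\ s_ig_i')\in\R^8,\qquad i\in A.
\]
Both $c$ and $c'$ stand for points of $\Delta$. We call the segment between them the \emph{spine} of $(s,A)$. The spines do not depend on the intervals $I_i$, and they form a short list. We trap all of them now, by Lemmas~\ref{lem_points} and~\ref{lem_trap}. Afterwards, any spine can be cleared with one oracle call.

\begin{lemma}\label{lem_spread}
Let $W$ be a set of indices and $s$ a scaling. With $O(1)$ oracle calls we can ensure that, for every $\tau>0$, at most $|W|/1024$ indices $i\in W$ have $\tau s_i\in I_i$.
\end{lemma}
\begin{proof}
Put $J_i=I_i/s_i$. Suppose that for some $\tau_0$ the set $X=\{i\in W:\tau_0\in J_i\}$ has more than $|W|/1024$ elements. Let $A\subset X$ index a $(1/90)$-approximation of the points $(g_i,s_ig_i')$, $i\in X$. Clear the spine of $(s,A)$, and let $\psi$ be given by \eqref{eq_sep}.

For any $\tau>0$, the linear form $(g,g')\mapsto\psi(g)+\tau\psi(g')$ on $\R^8$ is nonpositive at $(c,c')$. Hence $\psi(g_i+\tau s_ig_i')\le0$ for at least a fraction $1/9-1/90=1/10$ of the indices in $X$. So every $\tau$ now lies in at most $0.9|X|$ of the intervals $J_i$, $i\in X$.

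To bound the number of repetitions, count the unordered pairs $\{i,j\}\subset W$ with $J_i\cap J_j\ne\varnothing$, allowing $i=j$. Before the step, all pairs in $X$ were counted. After it, order the intervals of $X$ by their left ends, with the empty ones last. Among the first $k$ intervals, those that meet the $k$-th all contain the points just to the right of its left end. There are therefore at most $0.9|X|$ of them. The count has dropped by at least
\[
\sum_{k=1}^{|X|}\max(0,\,k-0.9|X|)\ge|X|^2/200=\Omega(|W|^2).
\]
This can happen only $O(1)$ times.
\end{proof}

\begin{lemma}\label{lem_wide}
It is easy to ensure that no index is wide.
\end{lemma}
\begin{proof}
Let $W$ be the set of wide indices. It suffices to reduce its size by $|W|/16$ with $O(1)$ oracle calls.

Take $\Sigma$ from Lemma~\ref{lem_scalings}, and apply Lemma~\ref{lem_spread} to each $s\in\Sigma$. Let $W'\subset W$ be the set of indices that are still wide. In the rest of the proof, $I_i$ denotes the interval at this moment. If $|W'|\le|W|/2$, we are done. Otherwise pick a point of $R$ on each segment of $W'$, clear a centerpoint of these points, and let $\psi$ be given by \eqref{eq_sep}.

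At least $|W|/8$ of the picked points have $\psi\le0$. Each of the corresponding segments is now cleared, unless $\psi(g_i+tg_i')$ changes sign on $I_i$. We claim that this sign change occurs for at most $|W|/16$ indices $i\in W'$, which proves the lemma.

Sign changes survive small perturbations of $\psi$, so for this count we may assume that $\psi$ vanishes at no vector of $G$. A sign change occurs at $t=|\psi(g_i)/\psi(g_i')|$. Thus, apart from $|W|/32$ exceptions, $I_i$ meets $[\tau s_i/4,4\tau s_i]$ for one of the $16$ pairs $(s,\tau)$ of Lemma~\ref{lem_scalings}. Since $i$ is wide, $I_i$ is not contained in this interval, so it contains $\tau s_i/4$ or $4\tau s_i$. By Lemma~\ref{lem_spread}, the total number of such indices is at most $|W|/32+32\cdot|W|/1024=|W|/16$.
\end{proof}

\subsection{Clearing segments: narrow intervals}

Now every nonempty $I_i$ has length at most $15\inf I_i$. Divide each of these intervals into $r$ equal parts, and clear all division points by Lemma~\ref{lem_points}. After $O(1/\gamma)$ repetitions, every nonempty $I_i$ lies in $[t_i,(1+\eta)t_i]$ for some $t_i>0$, where $\eta=n^{-5}$.

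Put $y_i=g_i+t_ig_i'$ and $d_i=t_ig_i'$. The part of the $i$-th segment in $R$ is contained in $y_i+[0,\eta]d_i$, and \eqref{eq_sign} gives
\begin{equation}\label{eq_thin}
|h(d_i)|\le|h(y_i)|\quad\text{for every plane $\{h=0\}$ of $\HH$.}
\end{equation}
So each such $h$ is nearly constant, in relative terms, on what is left of each segment. As a result, a random weighted average of these pieces is uncrossed. For the average to be a useful query, no piece may dominate it. The next lemma provides suitable weights. It is a variant of the reweighting lemma of Cohen et al.\ \cite{cohen} and is related to Forster's theorem \cite{forster}.

\begin{lemma}\label{lem_weights}
For any $y_1,\dots,y_a\in\R^4$ there are weights $\lambda_i\ge0$, at least half of them positive, such that for every linear form $\psi$ and every $j$,
\[
\lambda_j|\psi(y_j)|\le\frac8a\sum_{i=1}^a\lambda_i|\psi(y_i)|.
\]
\end{lemma}
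\begin{proof}
Put $\alpha=8/a$. For $\rho>0$ and $x\in(-\infty,0]^a$, let $T=\rho\,\mathrm{Id}+\sum_ie^{x_i}y_iy_i^{\top}$. The function $\log\det T-\alpha\sum_ix_i$ is at least $4\log\rho-\alpha\sum_ix_i$, so it attains its minimum over $x$. Its $j$-th partial derivative is $\ell_j-\alpha$, where $\ell_j=e^{x_j}y_j^{\top}T^{-1}y_j$. At the minimum we therefore have $\ell_j\le\alpha$, with equality whenever $x_j<0$. Since $\sum_j\ell_j=\operatorname{tr}(\mathrm{Id}-\rho T^{-1})\le4$, at least half of the $x_j$ are zero. By the Cauchy--Schwarz inequality,
\[
e^{x_j}\psi(y_j)^2\le\ell_j\,\psi^{\top}T\psi\le\alpha\Bigl(\rho\|\psi\|^2+\sum_ie^{x_i}\psi(y_i)^2\Bigr).
\]
Let $\rho\to0$ along a sequence on which each $e^{x_i/2}$ converges, and call the limits $\lambda_i$. At least half of them equal $1$. The numbers $u_i=\lambda_i|\psi(y_i)|$ satisfy $\max_iu_i^2\le\alpha\sum_iu_i^2\le\alpha(\max_iu_i)\sum_iu_i$, as required.
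\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_segments}]
After the preparations above, let $W$ be the set of indices with $I_i\ne\varnothing$. We show that one oracle call clears at least $|W|/64$ of these segments, and fails with probability $O(n^{-3})$. Repeating this $O(\log n)$ times proves the proposition.

Let $A\subset W$ index a $(1/64)$-approximation of the points $(y_i,d_i)\in\R^8$, $i\in W$. Put $a=|A|=O(1)$. Take weights $\lambda_i$, $i\in A$, as in Lemma~\ref{lem_weights}; finding them is a semialgebraic problem of constant size. Draw independent uniform numbers $\xi_i\in[1,2]$, put $w_i=\lambda_i\xi_i$, and form the Minkowski sum
\[
B=\sum_{i\in A}w_i\bigl(y_i+[0,2\eta]d_i\bigr).
\]
All its vectors are nonzero nonnegative combinations of the $g_i$ and $g_i'$. So $B$ stands for a small polytope in $\Delta$.

We first show that $B$ is very likely uncrossed. Fix a plane $\{h=0\}$ of $\HH$, and let $\mu=\lambda_j|h(y_j)|$ be the largest of the numbers $\lambda_i|h(y_i)|$. If $\mu=0$, then $h$ vanishes on $B$ by \eqref{eq_thin}. Otherwise, again by \eqref{eq_thin}, the plane can cross $B$ only if $|\sum_iw_ih(y_i)|\le4\eta a\mu$. Given the other $\xi_i$, this confines $\xi_j$ to an interval of length $8\eta a$. Hence $B$ is crossed with probability at most $8\eta an^2=O(n^{-3})$.

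Now clear $B$, and let $\psi$ be given by \eqref{eq_sep}. Let $M_i$ be the maximum of $\psi$ on $y_i+[0,\eta]d_i$. Every segment with $M_i\le0$ is cleared. The maximum of $\psi$ on $y_i+[0,2\eta]d_i$ is $2M_i-\psi(y_i)$, so
\begin{equation}\label{eq_avg}
\sum_{i\in A}w_i\bigl(2M_i-\psi(y_i)\bigr)\le0.
\end{equation}
Since $M_i\ge\psi(y_i)$, we always have $2M_i-\psi(y_i)\ge-|\psi(y_i)|$, and if $M_i>0$ we have $2M_i-\psi(y_i)\ge|\psi(y_i)|$. Put $E=\{i\in A:M_i\le0\}$ and $u_i=w_i|\psi(y_i)|$. Then \eqref{eq_avg} gives
\[
\sum_{i\in E}u_i\ge\frac12\sum_{i\in A}u_i.
\]
By Lemma~\ref{lem_weights}, each $u_j$ is at most $(16/a)\sum_{i\in A}u_i$. So $|E|\ge a/32$ if some $u_i$ is positive. If all $u_i$ vanish, then \eqref{eq_avg} forces $M_i=0$ whenever $w_i>0$, and so $|E|\ge a/2$.

The condition $M_i\le0$ says that $(y_i,d_i)$ lies in an intersection of two halfspaces. It therefore holds for at least a fraction $1/32-1/64$ of the indices in $W$.
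\end{proof}

\subsection{The search in space}

\begin{proof}[Proof of Theorem~\ref{thm_search}]
Triangulate $\Delta$. We clear each of the $O(1)$ simplices $\sigma$ in turn. By Lemmas~\ref{lem_points} and~\ref{lem_trap} and Proposition~\ref{prop_segments}, trapping a short list of segments or triangles is easy. This settles the case $\dim\sigma\le2$.

Let $\sigma$ be a tetrahedron. As in Lemma~\ref{lem_trap}, we maintain a tetrahedron $\sigma'\supset R\cap\sigma$, and we stop if $R\cap\sigma$ becomes empty. In one round, we draw $r$ planes crossing $\sigma'$ and apply Lemma~\ref{lem_cutting} to them recursively. The result is a tree of tetrahedra with root $\sigma'$, constant degree and depth $O(\log r)$, whose leaves are crossed by none of the drawn planes. The facets of all its nodes form a short list of triangles, which we trap.

We then walk down the tree. At each node we clear the facets of its children, using $O(1)$ oracle calls. The convex set $R\cap\sigma$ now lies in a single child, and we move there. After $O(\log r)$ calls we reach a leaf, which is the new $\sigma'$.

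Thus a round is easy. By Lemma~\ref{lem_random}, with probability $1-n^{-\omega(1)}$ the tetrahedron $\sigma'$ is uncrossed after at most $\lfloor4/\gamma\rfloor+1$ rounds. One more call clears it. In total we have used $O(\log n)$ oracle calls and $O(r^C)$ sampler calls and time, where $C$ does not depend on $\gamma$. Take $\gamma=\delta/C$.
\end{proof}

\section{Maximum overlap of two convex polyhedra}\label{sec_overlap}

We write $f$ as a sum of one term for each edge, and apply Theorem~\ref{thm_search} to the planes at which a random sample of the terms change. On an uncrossed polytope almost every term is a single polynomial. As in \cite{zemel,chanhair}, such terms can be merged into one. What is left is small enough to be handled recursively in sublinear time.

Definitions and arguments are given for the edges of $P$. The edges of $Q$ are treated symmetrically.

\subsection{The term of an edge}

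For an edge $e$ of $P$, let $\HH_e$ consist of the following $O(n)$ \emph{event planes} in the space of placements.
\begin{enumerate}
\item[(I)] For each endpoint $p$ of $e$ and each facet $F$ of $Q$, the placements $v$ for which $p$ lies in the plane of $F+v$.
\item[(II)] For each edge $e'$ of $Q$ not parallel to $e$, the placements $v$ for which $e$ and $e'+v$ are coplanar.
\end{enumerate}
A placement is \emph{generic} if it lies on no event plane of any edge of $P$ or $Q$.

We say that $e$ has the \emph{empty state} at $v$ if $e\cap(Q+v)=\varnothing$. Otherwise, consider an endpoint of $e\cap(Q+v)$. It has \emph{label} $p$ if it is the endpoint $p$ of $e$ and lies in the interior of $Q+v$. It has label $F$ if $\relint e$ passes transversally through the relative interior of the facet $F+v$ there. If both endpoints have labels, the pair of labels is the \emph{state} of $e$ at $v$.

\begin{lemma}\label{lem_state}
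The edge $e$ has a constant state on each open cell of the arrangement of $\HH_e$. The placements at which $e$ has a given nonempty state form a convex set.
\end{lemma}
\begin{proof}
Let $v$ lie on no plane of $\HH_e$. Then no endpoint of $e$ lies in the plane of a facet of $Q+v$. Also, $e$ meets no edge of $Q+v$; for a parallel edge, this is because $e$ would then lie in the plane of a facet. So $e$ has a state at $v$. Having a given state is an open condition, which proves the first claim.

The label $p$ occurs exactly when $p-v$ is in the interior of $Q$. Let $x(v)$ be the intersection of the line of $e$ with the plane of $F+v$, an affine function of $v$. The label $F$ occurs exactly when $x(v)\in\relint e$ and $x(v)-v\in\relint F$. All these conditions are convex in $v$.
\end{proof}

\begin{lemma}\label{lem_terms}
To each state of each edge we can assign a polynomial in $v$ of degree at most $3$, its \emph{term}, so that for generic $v$ the value $f(v)$ is the sum of the terms of the states at $v$. After $O(n)$ preprocessing, a term can be computed in $O(1)$ time.
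\end{lemma}
\begin{proof}
We use the vertex formula for volume (see \cite{franklin}). For a convex polyhedron $K$,
\[
|K|=\frac16\sum_{x\in E\subset F}(x\cdot n_F)(x\cdot n_{E,F})(x\cdot n_{x,E}),
\]
summed over all incident triples of a vertex, an edge and a facet. Here $n_F$, $n_{E,F}$ and $n_{x,E}$ are the outer unit normals of $F$ in $K$, of $E$ in $F$, and of $x$ in $E$. This follows by applying the divergence theorem in dimensions $3$, $2$ and $1$. Thus a vertex $x$ contributes a cubic form in $x$ whose coefficients depend only on the normals of the facets at $x$.

Let $v$ be generic and $K=P\cap(Q+v)$. The vertices of $K$ are exactly the labeled endpoints described by the states. A label determines the normals at its vertex, and it determines the position of the vertex as an affine function of $v$. A vertex with a facet label lies on exactly one edge of $P$ or $Q+v$, and we give its contribution to that edge. The contribution of a vertex of $P$ or $Q+v$ is shared equally among the edges at that vertex. The cubic forms of the vertices of $P$ and $Q$ can be precomputed in $O(n)$ time.
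\end{proof}

Degenerate placements are handled by symbolic perturbation. Put $v^+=v+(\omega,\omega^2,\omega^3)$. For every $v$ and all sufficiently small $\omega>0$, the placement $v^+$ is generic, and the states at $v^+$ do not depend on $\omega$. We call an edge \emph{settled} on a polytope $B$ if its state at $v^+$ is the same for all $v\in\relint B$.

If $B\subset\Delta$ meets $\relint\Delta$, then $\relint B\subset\relint\Delta$. So an edge that is settled on $\Delta$ is also settled on $B$, with the same state.

\subsection{Subroutines}

We begin by spending $O(n\log n)$ time to build the data structures of Lemmas~\ref{lem_polyhedra} and~\ref{lem_range} that the following three lemmas use.

\begin{lemma}\label{lem_sampler}
Let $S$ be a list of edges, and let $\HH$ be the multiset union of the $\HH_e$ for $e\in S$. Then a sampler call for $\HH$ takes $O(|S|n^{0.9})$ time.
\end{lemma}
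\begin{proof}
Fix $e=pp'$ in $S$. A facet of $Q$ in the plane $u\cdot x=\beta$ gives the equation $u\cdot(p-v)-\beta=0$, and similarly for $p'$. An edge $qq'$ of $Q$ gives the equation $\det(p'-p,\,q'-q,\,q+v-p)=0$. The latter determinant vanishes identically if $qq'$ is parallel to $e$, so such edges never produce a crossing.

For fixed $e$ and $v$, these expressions are linear in $(u,\beta)\in\R^4$ and in $(q'-q,\,q\times q')\in\R^6$, respectively. We store these points as in Lemma~\ref{lem_range}. A plane crosses $B$ exactly when its expression takes both signs at the vertices of $B$. Each of the $O(1)$ such sign patterns is one range query. So we can count the crossing planes for every $e\in S$, choose an edge and a pattern with probability proportional to the count, and draw a plane from that range.
\end{proof}

\begin{lemma}[\textbf{Settle}]\label{lem_settle}
Given a small polytope $B$ and a set $U$ of edges, we can compute $U'\subset U$ such that
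\begin{enumerate}
\item every edge in $U\setminus U'$ is settled on $B$, and its state is reported;
\item for every $e\in U'$, some plane of $\HH_e$ crosses $B$.
\end{enumerate}
This takes $O(\min\{n,\,|U|\log^2n\})$ time.
\end{lemma}
\begin{proof}
Let $o$ be the average of the vertices of $B$, and put
\[
\tilde B=(1-\kappa)B+\kappa o+(\omega,\omega^2,\omega^3),
\]
where $0<\omega\ll\kappa\ll1$ are infinitesimals. Our tests evaluate signs of polynomials of bounded degree, so the infinitesimals cost only a constant factor. The outcomes are those for all sufficiently small real $\kappa$ and all $\omega$ sufficiently small in terms of $\kappa$.

We put $e$ in $U'$ unless it has the same state at all points of $\tilde B$. Every $v\in\relint B$ has $v^+\in\tilde B$ for small $\kappa$, which gives (1). If no plane of $\HH_e$ crosses $B$, then each of them either contains $\relint B$ or misses it. In both cases the plane misses $\tilde B$. So Lemma~\ref{lem_state} gives (2).

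To carry out the test, we compute the states of $e$ at the vertices of $\tilde B$, which are generic. If they differ, then $e\in U'$. If they agree and are nonempty, then $e\notin U'$ by the convexity in Lemma~\ref{lem_state}. If they are all empty, then $e\in U'$ exactly when $e$ meets $Q+\tilde B$, that is, when $e-\tilde B$ meets $Q$. By Lemma~\ref{lem_polyhedra}, this takes $O(\log^2n)$ time per edge.

Alternatively, we can treat all edges at once. The states at a vertex $b$ of $\tilde B$ are read off from $P\cap(Q+b)$. The polyhedron $Q+\tilde B$ is found in $O(n)$ time by overlaying the normal fan of $Q$ with a fan of constant size. The edges of $P$ that meet it are read off from $P\cap(Q+\tilde B)$. For the edges of $Q$ we use $Q\cap(P-\tilde B)$. By Lemma~\ref{lem_polyhedra}, these $O(1)$ intersections take $O(n)$ time.
\end{proof}

The algorithm stores the best placement found so far and its overlap $f_{\rm best}$, initially $0$. An open halfspace is \emph{valid} if it contains every $v$ with $f(v)>f_{\rm best}$. A valid halfspace stays valid.

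\begin{lemma}\label{lem_base}
Suppose that all edges are settled on a small polytope $\Delta$, and that the sum $g$ of their terms is known. In $O(n^{0.9})$ expected time, possibly after updating the best placement, we can find a valid halfspace disjoint from $\Delta$.
\end{lemma}
\begin{proof}
For $v\in\relint\Delta$, Lemma~\ref{lem_terms} shows that $f=g$ in a neighborhood of $v^+$. So every point of $\Delta$ is a limit of points near which $f=g$. By continuity, $f=g$ on $\Delta$. Find a maximizer $y$ of $g$ on $\Delta$ in constant time.

Suppose that $f(y)>0$. We record $y$ if it improves on the best placement, and return
\[
\{v:\nabla g(y)\cdot(v-y)>0\}.
\]
This halfspace misses $\Delta$, since $y$ maximizes $g$ on that convex set. To see that it is valid, apply the tangent inequality for the concave function $f^{1/3}$ at points near which $f=g$, and let these points tend to $y$. For all $v\in P-Q$ we obtain
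\[
f(v)^{1/3}\le f(y)^{1/3}+\tfrac13f(y)^{-2/3}\,\nabla g(y)\cdot(v-y).
\]
So the halfspace contains every $v$ with $f(v)>f(y)$.

Suppose instead that $f(y)=0$. Then $\Delta$ misses the interior of $P-Q$. Hence there are $u\neq0$ and $\alpha,\beta\in\R$ with
\[
u\cdot p\le\alpha,\qquad u\cdot q\ge\beta,\qquad u\cdot b\ge\alpha-\beta
\]
for all vertices $p$ of $P$, $q$ of $Q$ and $b$ of $\Delta$. We return $\{v:u\cdot v<\alpha-\beta\}$, which contains the interior of $P-Q$.

To find $(u,\alpha,\beta)$, fix one coordinate of $u$ to $\pm1$ in each of the six ways, and solve the resulting linear programs by Clarkson's algorithm \cite{clarkson}. It takes $O(1)$ rounds in expectation. A round solves a program with $O(\sqrt n)$ constraints, counts the constraints violated by its solution, and lists them if there are $O(\sqrt n)$. Counting and listing are halfspace queries on the vertices of $P$ and $Q$, so Lemma~\ref{lem_range} gives the time bound.
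\end{proof}

\subsection{The algorithm}

The procedure \textbf{Separate} takes a small polytope $\Delta$, a set $U$ of edges and a polynomial $g$. It requires that every edge outside $U$ is settled on $\Delta$, and that $g$ is the sum of the terms of those edges. It returns a valid halfspace disjoint from $\Delta$. Put $k=\lceil n^{0.01}\rceil$.

\medskip
\noindent\textbf{Separate}$(\Delta,U,g)$
\begin{enumerate}
\item If $U=\varnothing$, return the halfspace of Lemma~\ref{lem_base}.
\item Draw $k$ edges from $U$ independently and uniformly. Let $\HH$ be the multiset of their event planes.
\item Run the algorithm of Theorem~\ref{thm_search} on $\Delta$ and $\HH$ with $\delta=0.01$, using the sampler of Lemma~\ref{lem_sampler}. Answer an oracle call on $B$ as follows.
\begin{enumerate}
\item Compute $U'=\textbf{Settle}(B,U)$. Report failure if $|U'|>|U|/\sqrt k$.
\item Let $g'$ be $g$ plus the terms of the edges in $U\setminus U'$.
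\item Answer with \textbf{Separate}$(B,U',g')$.
\end{enumerate}
\item Let $\{\psi_j>0\}$ be the answers. Find a convex combination $\psi$ of the $\psi_j$ with $\psi\le0$ on $\Delta$, and return $\{\psi>0\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm_overlap}]
We call \textbf{Separate} with a tetrahedron containing $P-Q$, the set of all edges, and $g=0$. If any call reports failure, we start again.

\emph{Correctness.} In Step 3, the polytope $B$ meets $\relint\Delta$. So the edges outside $U$ remain settled on $B$, and the recursive call meets its requirement. Theorem~\ref{thm_search} gives $\min_j\psi_j\le0$ on $\Delta$. By the minimax theorem, the combination in Step 4 exists. It is found in polylogarithmic time by linear programming, as there are $O(\log n)$ answers and $\Delta$ has $O(1)$ vertices. The halfspace $\{\psi>0\}$ contains the intersection of the answers, so it is valid. When the first call returns, we have a valid halfspace disjoint from $P-Q$. Thus no placement has overlap greater than $f_{\rm best}$.

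\emph{Probability of failure.} The size of $U$ is $O(n)$ at the start and drops by a factor $\sqrt k\ge n^{0.005}$ at each level. So the recursion has constant depth. Each call makes $O(\log n)$ recursive calls, so there are $\log^{O(1)}n$ calls altogether.

Consider one call. For a small polytope $B$, let $U(B)$ be the set of edges $e\in U$ such that some plane of $\HH_e$ crosses $B$. There are $O(n^2)$ event planes in all, so there are only $n^{O(1)}$ different sets $U(B)$. If the oracle is called on $B$, then $U(B)$ contains none of the drawn edges. Moreover $U'\subset U(B)$ by Lemma~\ref{lem_settle}. By Lemma~\ref{lem_random}, Step 3(a) therefore fails with probability $n^{-\omega(1)}$. The search itself fails with probability at most $1/n$. Hence a whole run fails with probability $o(1)$.

\emph{Running time.} The first call runs \textbf{Settle} $O(\log n)$ times, at a cost of $O(n)$ each. In every other call $|U|=O(n^{0.995})$, so its runs of \textbf{Settle} take $O(n^{0.995}\log^3n)$ time. The remaining work of a call is dominated by the sampler or by Lemma~\ref{lem_base}, and takes $O(n^{0.01}\cdot kn^{0.9})=O(n^{0.92})$ expected time. Including the preprocessing, the expected time is
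\[
O(n\log n)+n^{0.995}\log^{O(1)}n=O(n\log n).\qedhere
\]
\end{proof}

\begin{remark}\label{rem_lower}
If $P$ and $Q$ are given as the convex hulls of unordered point sets, their boundaries can be built in $O(n\log n)$ time, so Theorem~\ref{thm_overlap} still holds. For such input the bound is tight. Given $x_1,\dots,x_n\in[0,1]$, let $\Pi$ be the convex hull of $(0,0)$, $(0,1)$, $(1,1)$ and the points $(x_i,x_i^2)$. Take $P=\Pi\times[0,1]$ and $Q=[0,1]^3$. The maximum overlap is $\frac23-\frac16\sum_j\ell_j^3$, where $\ell_0,\dots,\ell_n$ are the lengths into which the $x_i$ divide $[0,1]$. It equals $\frac23-\frac16(n+1)^{-2}$ exactly when the $x_i$ are a permutation of $\frac1{n+1},\dots,\frac n{n+1}$. These inputs form $n!$ isolated points, so by Ben-Or's theorem \cite{benor} an algebraic computation tree needs $\Omega(n\log n)$ steps to compute the maximum overlap.
\end{remark}

\section{Minimum convex hull of two convex polyhedra}\label{sec_hull}

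Let $C_v=\conv(P\cup(Q+v))$. The volume $|C_v|$ is a convex function of $v$ \cite{rs,abs}, so we maximize the concave function $-|C_v|$. We run \textbf{Separate} with new event planes, states and terms.

Let $e$ be an edge of $P$ and $p$ an endpoint of $e$. Let $u_0,u_1$ be the outer normals of the two facets at $e$, and put $u_\theta=(1-\theta)u_0+\theta u_1$. The supporting planes of $C_v$ through $e$ correspond to the interval
\[
\Theta=\{\theta\in[0,1]: u_\theta\cdot(q+v-p)\le0\text{ for all }q\in Q\}.
\]
The edge $e$ has the \emph{empty state} if $\Theta=\varnothing$. An endpoint $\theta$ of $\Theta$ has label $0$ or $1$ if it equals that number and its plane misses $Q+v$. It has label $F$ if $0<\theta<1$ and its plane meets $Q+v$ exactly in $F+v$, where $F$ is a vertex of $Q$ or an edge parallel to $e$, and $F+v$ misses the line of $e$. A nonempty \emph{state} is the ordered pair of labels of the two endpoints.

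The set $\HH_e$ keeps the planes of type (II). Those of type (I) are replaced by the planes $u_j\cdot(q+v-p)=0$, for $j\in\{0,1\}$ and each vertex $q$ of $Q$.

\begin{lemma}\label{lem_hull}
With these definitions, Lemma~\ref{lem_state} holds, and its convexity statement also holds for the empty state. Lemma~\ref{lem_terms} holds with $-|C_v|$ in place of $f(v)$.
\end{lemma}
\begin{proof}
Let $v$ lie on no plane of $\HH_e$. Then no vertex of $Q+v$ lies in the plane of a facet at $e$, and in particular none lies on the line of $e$. A plane through $e$ contains no edge of $Q+v$ that is not parallel to $e$, and hence no facet of $Q+v$. So $e$ has a state at $v$.

The empty state occurs exactly when $\max_{q\in Q}u_\theta\cdot(q-p)+u_\theta\cdot v>0$ for all $\theta\in[0,1]$. This is an open convex condition on $v$. The label $j\in\{0,1\}$ occurs on an open halfspace of placements.

For a label $F$, project along $e$. Then $Q$ becomes a polygon and $F$ one of its vertices. Let $q\in F$. The upper endpoint of $\Theta$ has label $F$ exactly when two conditions hold. First,
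\[
u_0\cdot(q+v-p)<0<u_1\cdot(q+v-p).
\]
Second, in the projection, both neighbors of $F$ lie strictly on a fixed side of the directed line from $p-v$ to $q$, where the side is determined by the orientation of $(u_0,u_1)$. These are four strict linear inequalities in $v$. The lower endpoint is symmetric. Thus every state occurs on an open convex set, which proves the first assertion.

For generic $v$, a facet of $C_v$ is a facet of $P$ or of $Q+v$, a triangle spanned by an edge of one and a vertex of the other, or a trapezoid spanned by two parallel edges. The volume $|C_v|$ is the sum of the signed volumes of the cones from the origin over the facets. Each of these is a polynomial in $v$ of degree at most $3$. We share its negative equally among the edges of $P$ and $Q+v$ that the facet contains. The state of an edge names its two facets in $C_v$, so it determines the term. After precomputing the areas of the facets of $P$ and $Q$, a term takes $O(1)$ time.
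\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hull}]
We check the three subroutines. Lemma~\ref{lem_sampler} still holds, because the new equations are affine in $q\in\R^3$.

In Lemma~\ref{lem_settle}, it now suffices to compare the states at the vertices of $\tilde B$, since every state occurs on a convex set. By Lemma~\ref{lem_polyhedra}, we can read off all states at a vertex $b$ from $C_b$ in $O(n)$ time. Alternatively, we can find the state of one edge from the tangent planes through its line in $O(\log^2n)$ time.

In Lemma~\ref{lem_base}, we start with $f_{\rm best}=-\infty$ and always return $\{v:\nabla g(y)\cdot(v-y)>0\}$. This halfspace is valid because $-|C_v|$ is concave on all of $\R^3$.

It remains to find a starting tetrahedron. Take a ball in $P$ with center $p_0$ and radius $\rho$, and a point $q_0\in Q$. The set $C_v$ contains a cone with base radius $\rho$ and height $\|q_0+v-p_0\|$. So every minimizer lies within distance $3|C_0|/(\pi\rho^2)$ of $p_0-q_0$. We call \textbf{Separate} on a tetrahedron containing this ball. The analysis in the proof of Theorem~\ref{thm_overlap} then applies unchanged.
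\end{proof}

\end{document}
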